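\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[From G\^ateaux to Hadamard differentiability]{From G\^ateaux to Hadamard differentiability: a short proof of Zaj\'\i\v{c}ek's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L.~Zaj\'\i\v{c}ek proved that an everywhere G\^ateaux differentiable mapping with the Baire property, from an open subset of a separable Banach space to a Banach space, is Hadamard differentiable outside a nowhere dense $\sigma$-directionally porous set. We give a short proof which uses only the Baire category theorem and the triangle inequality. The same argument gives his theorem on arbitrary mappings at their points of Lipschitzness, and his theorem on Fr\'echet differentiability in $\R^d$.
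\end{abstract}

\maketitle

\section{Introduction}

For Lipschitz mappings between Banach spaces there is no difference between G\^ateaux and Hadamard differentiability. For other mappings the Hadamard notion is strictly stronger, and one may ask how large the set can be on which the two differ. Zaj\'\i\v{c}ek \cite{Za1} answered this for mappings $f$ on a separable space. His main result (Theorem \ref{main} below) says that if $f$ has the Baire property and a G\^ateaux derivative at every point, then this set is nowhere dense and $\sigma$-directionally porous. In particular, it is Aronszajn null, Haar null and $\Gamma$-null (see \cite{BL}, \cite{LPT}). For an arbitrary $f$, he showed that the part of this set at which $f$ is Lipschitz is $\sigma$-directionally porous (Theorem \ref{lip}). Exceptional sets of this type had appeared earlier in the work of Preiss and Zaj\'\i\v{c}ek \cite{PZ} and of Ioffe \cite{Io} on directional derivatives.

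The only proof of the main result known to us is the original one, which has four steps. (We follow the numbering of the arXiv version of \cite{Za1}.) First, $f$ is shown to satisfy a Lipschitz estimate on a cone at each point (Lemma 3.6 there). This step uses the Baire property of analytic sets and the Kuratowski--Ulam theorem. A porosity argument then passes from the cone to a full neighbourhood (Proposition 3.1), and a second porosity argument passes from directional to Hadamard directional derivatives (Proposition 3.2). Finally, nowhere density is obtained from a result of Shkarin \cite[Corollary 3.9]{Shk} on local Lipschitzness.

Our proof has two steps. We define one sequence of sets $E_n$, on each of which $f$ satisfies a uniform cone estimate. The main observation (Proposition \ref{key}) is that a G\^ateaux derivative at $x$ is a Hadamard derivative whenever some $E_n$ is not directionally porous at $x$. To see this, we compare both $f(x+tv)$ and $f(x+tw)$ with the value of $f$ at the vertex of one small cone containing the two points. This replaces both porosity arguments. Since $x$ need not belong to $E_n$, it gives nowhere density as well, so Shkarin's result is not needed. The second step (Lemma \ref{cover}) shows that the sets $E_n$ cover the domain. Here we test difference quotients at rational steps only, and so need neither analytic sets nor the Kuratowski--Ulam theorem.

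Several ingredients come from earlier work. The use of cone estimates, and of an auxiliary vertex taken from a non-porous set, is due to \cite{Za1}. What we add is to put the vertex at distance of order $\ep t$ from $x+tv$, which makes one comparison sufficient. The fact that a residual set accumulates at any given point along some line is Shkarin's \cite[Lemma 2.4]{Shk}. It is used in \cite{Za1} for the same purpose as here, and we include its short proof without any claim of novelty. Functions continuous on lines were later studied by Zaj\'\i\v{c}ek \cite{Za3} and by Banakh and Maslyuchenko \cite{BM}. The latter authors obtain conical quasi-continuity, a close relative of Lemma \ref{cover}, by a different category argument which also avoids analytic sets (see Remark \ref{bm}). No result of these papers is assumed below.

\section{Preliminaries}

Banach spaces are real and nontrivial, and $B(x,r)$ is the open ball of radius $r$ about $x$. Let $X$, $Y$ be Banach spaces, let $G\subset X$ be open, and let $f:G\to Y$.

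The mapping $f$ has the \emph{Baire property} if the preimage of every Borel set differs from an open set by a first category set. Sets with the Baire property form a $\sigma$-algebra containing the Borel sets. We call $f$ \emph{continuous on lines} if its restriction to $G\cap \ell$ is continuous for every affine line $\ell$. It is \emph{Lipschitz at} $x\in G$ if $\|f(y)-f(x)\|=O(\|y-x\|)$ as $y\to x$.

A bounded linear operator $L:X\to Y$ is the \emph{G\^ateaux derivative} of $f$ at $x$ if
$$\frac{f(x+tv)-f(x)}{t}\to Lv \quad (t\to 0)$$
for every $v\in X$. It is the \emph{Hadamard} (resp.\ \emph{Fr\'echet}) \emph{derivative} if the convergence is uniform for $v$ in each compact (resp.\ bounded) set. The last two notions thus agree when $X=\R^d$. An everywhere G\^ateaux differentiable mapping is continuous on lines. We need the following standard criterion (cf.\ \cite{Sha}).

\begin{lemma}\label{crit}
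Let $L$ be the G\^ateaux derivative of $f$ at $x$. Suppose that
\begin{equation}\label{osc}
\lim_{w\to v,\ t\to 0+}\frac{f(x+tw)-f(x+tv)}{t}=0\quad\text{for every } v\in X.
\end{equation}
Then $L$ is the Hadamard derivative of $f$ at $x$.
\end{lemma}

\begin{proof}
Otherwise there are $0\neq t_i\to0$ and vectors $w_i$ in a compact set such that $\|t_i^{-1}(f(x+t_iw_i)-f(x))-Lw_i\|$ is bounded away from $0$. Replacing $(t_i,w_i)$ by $(-t_i,-w_i)$ where necessary and passing to a subsequence, we may assume that $t_i>0$ and $w_i\to v$. By \eqref{osc}, the quotients $t_i^{-1}(f(x+t_iw_i)-f(x))$ tend to $Lv$. So do the vectors $Lw_i$, a contradiction.
\end{proof}

\begin{definition}
A set $E\subset X$ is \emph{directionally porous at} $x\in X$ if, for some $a\in X\setminus\{0\}$ and $p>0$, the ball $B(x+ta,pt)$ misses $E$ for arbitrarily small $t>0$. A set is \emph{directionally porous} if this holds at each of its points. Countable unions of such sets are called \emph{$\sigma$-directionally porous}.
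\end{definition}

Allowing the centres of the balls to approach $x$ in any manner gives the weaker notions of \emph{porous} and \emph{$\sigma$-porous} sets. If $E$ is not directionally porous at $x$, then
\begin{equation}\label{nonpor}
\dist(x+ta,E)=o(t)\quad\text{as } t\to0+,\quad\text{for every } a\in X.
\end{equation}
For $a\neq0$ this restates the definition. It follows that $x\in\overline E$, which gives the case $a=0$.

The next fact goes back to Lebesgue \cite{Le}. It is needed only for Theorem \ref{fin}.

\begin{lemma}\label{leb}
If $G\subset\R^d$ is open and $f:G\to Y$ is continuous in each variable separately, then $f$ is Borel measurable.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=1$ being trivial. We may assume that $G=Q\times I$, where $Q\subset\R^{d-1}$ is an open box and $I$ is an open interval. Take countably valued Borel maps $\sigma_j:I\to I$ tending pointwise to the identity. The mappings $(y,s)\mapsto f(y,\sigma_j(s))$ are Borel by the induction hypothesis, and they converge pointwise to $f$.
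\end{proof}

\section{Results}

Throughout this section $X$ is a separable Banach space, $Y$ is a Banach space, $G\subset X$ is open and $f:G\to Y$. Fix a dense sequence $(b_n)$ in $X$. Let $E_n$ be the set of those $z\in G$ for which
\begin{equation}\label{En}
\begin{gathered}
z+su\in G\quad\text{and}\quad \|f(z+su)-f(z)\|\le ns\\
\text{whenever } u\in B(b_n,2/n)\text{ and } 0<s<1/n.
\end{gathered}
\end{equation}
Put $E:=\bigcup_n E_n$. A point $x\in G$ belongs to $E$ provided that, for some $k\in\N$ and some nonempty open $V\subset X$,
\begin{equation}\label{cone}
\begin{gathered}
x+su\in G\quad\text{and}\quad \|f(x+su)-f(x)\|\le ks\\
\text{whenever } u\in V\text{ and } 0<s<1/k.
\end{gathered}
\end{equation}
Indeed, every ball contains $b_n$ for infinitely many $n$. Hence $B(b_n,2/n)\subset V$ for some $n\ge k$, and then $x\in E_n$.

\begin{proposition}\label{key}
Let $x\in G$, and suppose that some $E_n$ is not directionally porous at $x$. Then \eqref{osc} holds.
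\end{proposition}

\begin{proof}
Fix $v\in X$ and $\ep>0$. By \eqref{nonpor}, for every sufficiently small $t>0$ we have $\ep t<1/n$ and there is $z\in E_n$ with
$$\|x+t(v-\ep b_n)-z\|<\ep t/n.$$
Given $w\in B(v,\ep/n)$, write $x+tw=z+\ep t u$. Then
$$\|u-b_n\|=\left\|\frac{x+t(v-\ep b_n)-z}{\ep t}+\frac{w-v}{\ep}\right\|<\frac2n,$$
so \eqref{En} with $s=\ep t$ gives $\|f(x+tw)-f(z)\|\le n\ep t$. The same estimate, with the same $z$, holds for $v$ in place of $w$. Therefore
$$\|f(x+tw)-f(x+tv)\|\le 2n\ep t.$$
Since $n$ is fixed and $\ep$ is arbitrary, \eqref{osc} follows.
\end{proof}

Let $N$ denote the set of points of $G$ at which $f$ has a G\^ateaux derivative but no Hadamard derivative.

\begin{corollary}\label{small}
The set $N\cap E$ is $\sigma$-directionally porous. If $E=G$, then $N$ is also nowhere dense.
\end{corollary}

\begin{proof}
By Proposition \ref{key} and Lemma \ref{crit}, every $E_n$ is directionally porous at every point of $N$. Hence each $N\cap E_n$ is directionally porous. Now let $E=G$, and let $W\subset G$ be nonempty and open. By the Baire theorem, some $E_n$ is dense in a nonempty open set $W'\subset W$. Then $E_n$ is directionally porous at no point of $W'$, and so $W'\cap N=\emptyset$.
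\end{proof}

If $f$ is Lipschitz at $x$, then \eqref{cone} holds with $V=B(0,1)$ and $k$ large, so $x\in E$. Thus Corollary \ref{small} already contains \cite[Theorem 3.4 and Corollary 3.5]{Za1}:

\begin{theorem}\label{lip}
For an arbitrary $f:G\to Y$ there is a $\sigma$-directionally porous set $A$ such that $f$ is Hadamard differentiable at each point of $G\setminus A$ where it is both Lipschitz and G\^ateaux differentiable. If $f$ is Lipschitz at every point of $G$, then $A$ can be taken nowhere dense.
\end{theorem}

For the main theorem we need one more way of placing a point in $E$.

\begin{lemma}\label{cover}
Suppose that $f$ has the Baire property and is continuous on lines. Then every point $x$ of G\^ateaux differentiability of $f$ belongs to $E$.
\end{lemma}

\begin{proof}
For $k\in\N$ so large that $B(x,1/k)\subset G$, put
$$S_k:=\{u\in B(0,1):\ \|f(x+su)-f(x)\|\le ks\ \text{ for all } 0<s<1/k\}.$$
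For a single $s$, the inequality defines a subset of $B(0,1)$ with the Baire property, because $u\mapsto x+su$ is a homeomorphism of $X$. By continuity on lines it suffices to consider rational $s$. Hence $S_k$ has the Baire property.

The sets $S_k$ cover $B(0,1)$, since all directional derivatives at $x$ exist. So some $S_k$ is of the second category, and there is a nonempty open $V\subset B(0,1)$ such that $Z:=V\setminus S_k$ is of the first category. We show that $V\subset S_k$, which is \eqref{cone}.

Let $u\in V$. Choose $h\in X$ outside the first category set $\bigcup_{j\in\N} j(Z-u)$. Then no point $u+h/j$ lies in $Z$, so $u+h/j\in S_k$ for all large $j$. For each $0<s<1/k$ the points $x+s(u+h/j)$ tend to $x+su$ along a line. The inequality defining $S_k$ therefore passes to the limit, and $u\in S_k$.
\end{proof}

We now obtain \cite[Theorems 3.9 and 3.12]{Za1}.

\begin{theorem}\label{main}
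Let $G$ be an open subset of a separable Banach space, and let $f$ be a mapping of $G$ into a Banach space which has the Baire property and is G\^ateaux differentiable at every point. Then the points at which $f$ is not Hadamard differentiable form a nowhere dense $\sigma$-directionally porous set.
\end{theorem}

\begin{proof}
The mapping $f$ is continuous on lines, so $E=G$ by Lemma \ref{cover}. Apply Corollary \ref{small}.
\end{proof}

\begin{theorem}\label{fin}
If a mapping of an open subset of $\R^d$ into a Banach space is G\^ateaux differentiable at every point, then the points at which it is not Fr\'echet differentiable form a nowhere dense $\sigma$-porous set.
\end{theorem}

\begin{proof}
The mapping is Borel by Lemma \ref{leb}, so Theorem \ref{main} applies. In $\R^d$, Hadamard derivatives are Fr\'echet derivatives.
\end{proof}

\begin{remark}
If $f$ is only assumed to have the Baire property and to be continuous on lines, Lemma \ref{cover} still gives $N\subset E$. Hence $N$ is $\sigma$-directionally porous, which is \cite[Proposition 3.8]{Za1}.
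\end{remark}

\begin{remark}
Proposition \ref{key} also contains Propositions 3.1 and 3.2 of \cite{Za1}, which were later applied in \cite{Za2}. Let $A$ be the union over $n$ of the sets
$$\{x\in E_n:\ E_n\text{ is directionally porous at }x\}.$$
Then $A$ is $\sigma$-directionally porous, and \eqref{osc} holds at every $x\notin A$ satisfying \eqref{cone}. For $v=0$, condition \eqref{osc} implies that $f$ is Lipschitz at $x$. For general $v$, it implies that the one-sided derivative in the direction $v$, if it exists, is a one-sided Hadamard directional derivative.
\end{remark}

\begin{remark}\label{bm}
For $G=X$, Lemma \ref{cover} can also be deduced from the conical quasi-continuity theorem \cite[Theorem 1.3]{BM}. One applies it to the function equal to $\|f(y)-f(x)-L(y-x)\|/\|y-x\|$ for $y\neq x$ and to $0$ at $x$, where $L$ is the G\^ateaux derivative at $x$. The direct proof above is shorter than the proof of that theorem, because the category argument takes place in a ball of directions and not in a cone.
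\end{remark}

\end{document}
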